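\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oW}{\overline{\mathcal{W}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bkappa}{\boldsymbol{\kappa}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\M}{\mathsf{M}}
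\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Embeddings of Kac-Moody affine Grassmannian slices by rescaling]{Rescaling monopole operators and embeddings of Kac-Moody affine Grassmannian slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah and Weekes constructed closed embeddings between Kac-Moody affine Grassmannian slices under a conicity condition, and showed that these embeddings are Poisson under a goodness condition. We give a short new proof. We rescale the variables in the rational expressions for the fundamental monopole operators, and then set the scaling parameter to zero. The conicity condition says exactly that the unwanted summands vanish in this limit, and the Poisson statement follows from the chain rule. From the same construction we deduce their theorem on the loop group embeddings in finite type, which previously had a separate proof.
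\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kac-Moody affine Grassmannian slices}
To a quiver without edge loops and coweights $\lambda\geq\mu$, with $\lambda$ dominant, Braverman, Finkelberg, and Nakajima \cite{BFN1,BFN2} attach an affine Poisson variety $\oW^\lambda_\mu$, the Coulomb branch of a quiver gauge theory. For an ADE quiver it is a (generalized) slice in the affine Grassmannian. For other quivers it serves as the definition of a \emph{Kac-Moody affine Grassmannian slice}.

Let $\lambda'$ be dominant with $\lambda\geq\lambda'\geq\mu$. In finite type the loop group provides a closed embedding
\begin{equation}\label{eq:embedding}
\oW^{\lambda'}_\mu\hookrightarrow\oW^\lambda_\mu .
\end{equation}
Finkelberg \cite{Fi} asked for such embeddings in Kac-Moody type, and Muthiah and Weekes \cite{MW1} constructed them. The three theorems below are theirs. Our purpose is to give simpler proofs.

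\subsection{Embeddings of slices in Kac-Moody type}
The coordinate ring of a slice is generated by the \emph{fundamental monopole operators} (FMOs), which are explicit rational functions of variables $w_p,u_p$.

\begin{Theorem}[Theorem \ref{thm:main} below]\label{thm:intro-main}
If $\lambda'$ satisfies the conicity condition for $\lambda$, there is a closed embedding \eqref{eq:embedding} along which every FMO restricts to an FMO or to zero.
\end{Theorem}

The formula for the restriction is easy to write down. The difficulty is to show that it respects the relations among the FMOs. In \cite[\S4.2]{MW1} this is done by composing five maps between localized Coulomb branch algebras: a Levi restriction, a map built from the cone point of $\oW^\lambda_{\lambda'}$, two Fourier transforms, and a map forgetting matter. The first two are constructed there, and the cone point comes from the monopole formula.

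We use one substitution instead. The variables that do not belong to $\oW^{\lambda'}_\mu$ are multiplied by powers of a parameter $t$, and each remaining $u_p$ is multiplied by a signed power of $w_p$. A substitution respects all relations, so we only need to see that the FMOs have the right limits at $t=0$. This can be checked one summand at a time, because the order of vanishing of a summand is the quadratic expression in the conicity condition (Lemma \ref{lem:key}). No intermediate Coulomb branch appears, and the monopole formula is not needed.

\subsection{Symplectic leaves and Poisson subvarieties}
The good condition asks for order of vanishing at least two instead of at least one. Together with the chain rule, this gives the next result.

\begin{Theorem}[Theorem \ref{thm:poisson} below]\label{thm:intro-poisson}
If $\lambda'$ satisfies the good condition for $\lambda$, the embedding is Poisson. Over $\CC$, the smooth locus of $\oW^{\lambda'}_\mu$ is then a symplectic leaf of $\oW^\lambda_\mu$.
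\end{Theorem}

\subsection{Embeddings of slices in finite type}

\begin{Theorem}[Theorem \ref{thm:finite} below]\label{thm:intro-finite}
In finite type, the embedding of Theorem \ref{thm:intro-main} is the one given by the loop group. In particular, along the latter every FMO restricts to an FMO or to zero.
\end{Theorem}

In \cite[\S2]{MW1} the second sentence is proved on its own, using zastava spaces, and the first is a consequence. We prove the first sentence directly, so the FMOs have to be computed only once.

\subsection{Previous work}
The closest work is \cite{MW1}. From it we keep the idea of dividing the variables into two groups and sending the second group to a cone point. Our substitution on the first group is a specialization of the ``adding defect'' formula of \cite[\S2.5]{MW1}. On the second group it follows the grading of \cite[Appendix A]{MW1}, whose degree count goes back to Nakajima \cite{Na}. What we add is that the two can be applied together to the rational expressions, and that this alone constructs the map.

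Muthiah and Weekes have since quantized the analogous embeddings of zastava spaces, which involve only positive FMOs \cite{MW2}. That paper and \cite{JN} relate the resulting algebras to shuffle algebras. The leaves in affine type A were found by Nakajima and Takayama \cite{NT}. For general Coulomb branches, Webster \cite{Web} uses local models to describe the leaves in terms of the zero-dimensional leaves of smaller Coulomb branches. We do not use these results.

\subsection{Relation to physics}
The variables $w_p,u_p$ come from \cite{GKLO} and are, up to normalization, the abelianized variables of \cite{BDG}. The grading just mentioned is that of the monopole formula \cite{CHZ}. Taking limits of abelianized variables near a singular locus is a familiar device in physics; see for example \cite{AC}.

\subsection{Outline of the paper}
In \S\ref{sec:fmo} we state the facts about Coulomb branches that we use. Theorems \ref{thm:intro-main} and \ref{thm:intro-poisson} are proved in \S\ref{sec:embeddings}, and Theorem \ref{thm:intro-finite} in \S\ref{sec:finite}. The proofs in \S\ref{sec:embeddings} do not depend on \S\ref{sec:finite}.

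\subsection{Notation}
We work over a field $\kk$. Fix a finite quiver without edge loops, with vertex set $I$; multiple edges are allowed. Put
\[
B_{ij}=\#\{\text{arrows } i\to j\}-\delta_{ij},
\]
so that the Cartan matrix is $C=-B-B^{T}$. We write $\alpha_i$, $\alpha_i^\vee$, $\Lambda_i$ for the simple roots, simple coroots and fundamental weights. Vectors in $\ZZ^I$ are compared entrywise, and $\cdot$ is the dot product.

\section{Kac-Moody affine Grassmannian slices via monopole operators}\label{sec:fmo}

Let $\lambda\geq\mu$ be coweights with $\lambda$ dominant. Define $\bv=(\sv_i)$ and $\bw=(\sw_i)$ by $\lambda-\mu=\sum_i\sv_i\alpha_i^\vee$ and $\sw_i=\langle\lambda,\alpha_i\rangle$. The slice $\oW^\lambda_\mu$ is the Coulomb branch \cite{BFN1} of the quiver gauge theory with dimension vector $\bv$ and framing $\bw$. We denote its coordinate ring by $\cA$.

\subsection{Fundamental monopole operators}
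Let $S$ be the disjoint union of the sets $S_i=\{(i,r):1\leq r\leq\sv_i\}$, and say that the elements of $S_i$ have \emph{color} $i$. In subscripts of vectors and matrices indexed by $I$, an element of $S$ stands for its color, as in $\sw_p$ and $B_{pq}$. For $\Gamma\subseteq S$, the vector $|\Gamma|\in\ZZ^I$ counts the elements of each color. Let
\[
K=\kk(w_p,u_p: p\in S)
\]
be the field of rational functions. For $p\neq q$ put
\[
\zeta(p,q)=\begin{cases}(w_p-w_q)^{-1}&\text{if $p$ and $q$ have the same color,}\\ (w_q-w_p)^{B_{pq}}&\text{otherwise.}\end{cases}
\]
In both cases $\zeta(p,q)=\pm(w_q-w_p)^{B_{pq}}$, and
\begin{equation}\label{eq:zeta}
\zeta(p,q)\,\zeta(q,p)=(-1)^{B_{pq}}(w_p-w_q)^{-C_{pq}} .
\end{equation}
For disjoint $X,Y\subseteq S$ let $\zeta(X,Y)=\prod_{p\in X,\,q\in Y}\zeta(p,q)$. For $\Gamma\subseteq S$ define
\begin{equation}\label{eq:theta}
\theta^+_\Gamma=\zeta(\Gamma,S\setminus\Gamma)\prod_{p\in\Gamma}u_p,
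\qquad
\theta^-_\Gamma=\zeta(S\setminus\Gamma,\Gamma)\prod_{p\in\Gamma}(-1)^{(B\bv)_p}\,w_p^{\sw_p}\,u_p^{-1}.
\end{equation}

For $\bzero\leq\bm\leq\bv$, let $\Lambda^\bv_\bm$ be the ring of polynomials in the $w_p$ that, for every $i$, are symmetric in $w_{i,1},\dots,w_{i,\sm_i}$ and in $w_{i,\sm_i+1},\dots,w_{i,\sv_i}$. Given $f\in\Lambda^\bv_\bm$ and $|\Gamma|=\bm$, let $f|_\Gamma$ be the image of $f$ under any color-preserving permutation that takes $\{(i,r):r\leq\sm_i\}$ to $\Gamma$.

\begin{Definition}\label{def:fmo}
The \emph{FMOs} are the elements
\[
\M^\pm_\bm(f)=\sum_{\Gamma\subseteq S,\ |\Gamma|=\bm}f|_\Gamma\;\theta^\pm_\Gamma\ \in K,
\qquad \bzero\leq\bm\leq\bv,\quad f\in\Lambda^\bv_\bm .
\]
\end{Definition}

These are the FMOs of \cite[\S2.2]{MW1}, with the same signs.

\subsection{GKLO embedding}
Give $K$ the Poisson bracket
\begin{equation}\label{eq:bracket}
\{\phi,\psi\}=\sum_{p\in S}u_p\left(\frac{\partial\phi}{\partial u_p}\frac{\partial\psi}{\partial w_p}-\frac{\partial\phi}{\partial w_p}\frac{\partial\psi}{\partial u_p}\right).
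\end{equation}
The following standard description of $\cA$ is also the starting point of \cite{MW1}. It is all that we need to construct the embeddings.

\begin{Theorem}[\cite{BFN1,BFN2,Wee}]\label{thm:input}
There is an injective homomorphism of Poisson algebras $\cA\hookrightarrow K$ whose image is the $\kk$-subalgebra generated by the FMOs.
\end{Theorem}

The embedding and the formula for the FMOs are in \cite[Remark 5.23, Proposition 6.6]{BFN1} and \cite[Appendix A]{BFN2}. It is Poisson because it is the classical limit of an embedding into difference operators. (The overall sign of \eqref{eq:bracket} is a convention and plays no role.) Generation is proved in \cite[\S3]{Wee}. From now on we regard $\cA$ as a subring of $K$.

\begin{Remark}
The paper \cite{Wee} is written over $\CC$, but the argument for generation works over any field. By \cite[Proposition 6.2]{BFN1}, $\cA$ has an associated graded ring $\bigoplus_\gamma\kk[w]^{W_\gamma}[\mathcal R_\gamma]$, indexed by the dominant coweights $\gamma\in\ZZ^S$ of the gauge group. In it $f[\mathcal R_\gamma]\cdot g[\mathcal R_\delta]=fg[\mathcal R_{\gamma+\delta}]$ whenever no weight of the matter representation has opposite signs on $\gamma$ and $\delta$. Every $\gamma$ is a sum of such compatible coweights, namely the indicator vectors of $\{\gamma\geq n\}$ and minus those of $\{\gamma\leq-n\}$, for $n\geq1$. These are the coweights of FMOs, and their dressings $f$ generate $\kk[w]^{W_\gamma}$, by division of monic polynomials.
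\end{Remark}

\section{Embeddings of Kac-Moody affine Grassmannian slices}\label{sec:embeddings}

\subsection{Conicity condition and closed embeddings}
Let $\lambda'$ be dominant with $\lambda\geq\lambda'\geq\mu$. A prime marks the objects attached to $(\lambda',\mu)$. Thus
\[
S'=\{(i,r):r\leq\sv_i'\}\subseteq S,\qquad \cA'\subseteq K'\subseteq K .
\]
Put $S''=S\setminus S'$ and $\bv''=\bv-\bv'$. Then $\bw'=\bw-C\bv''$. For $\bn\in\ZZ^I$ define
\[
d(\bn)=\bn\cdot(\bw-C\bv'')+\bn\cdot C\bn .
\]

\begin{Definition}[\cite{MW1}]
The coweight $\lambda'$ satisfies the \emph{conicity condition} for $\lambda$ if $d(\bn)\geq1$ for all nonzero $\bn$ with $\bzero\leq\bn\leq\bv''$. It satisfies the \emph{good condition} if $d(\bn)\geq2$ for all such $\bn$.
\end{Definition}

\begin{Remark}\label{rem:automatic}
In finite type the good condition always holds, since $\bn\cdot\bw'\geq0$ and $\bn\cdot C\bn\geq2$. In affine type the same bound applies unless $\bn$ is a positive multiple of the minimal imaginary root, and then $d(\bn)$ is that multiple of the level. So conicity holds at positive level, and goodness at level at least two.
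\end{Remark}

For $\bm\leq\bv'$ and $f\in\Lambda^\bv_\bm$, let $\tilde f\in\Lambda^{\bv'}_\bm$ be obtained by setting $w_q=0$ for all $q\in S''$. The map $f\mapsto\tilde f$ is surjective, because the elementary symmetric polynomials generating $\Lambda^{\bv'}_\bm$ are images of elementary symmetric polynomials.

\begin{Theorem}\label{thm:main}
Suppose that $\lambda'$ satisfies the conicity condition for $\lambda$. Then there is a unique homomorphism $\rho:\cA\to\cA'$ of $\kk$-algebras such that
\begin{equation}\label{eq:rho}
\rho\big(\M^\pm_\bm(f)\big)=\begin{cases}\M'^{\,\pm}_\bm(\tilde f)&\text{if }\bm\leq\bv',\\0&\text{otherwise.}\end{cases}
\end{equation}
It is surjective, and so defines a closed embedding $\oW^{\lambda'}_\mu\hookrightarrow\oW^\lambda_\mu$.
\end{Theorem}

\subsection{Proving Theorem \ref{thm:main}}
For $p\in S'$, let $c_p$ and $\bar c_p$ be the values of $\zeta(p,S'')$ and $\zeta(S'',p)$ when all $w_q$ with $q\in S''$ are set to zero. Each is, up to sign, a power of $w_p$. By \eqref{eq:zeta},
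\begin{equation}\label{eq:cc}
c_p\,\bar c_p=(-1)^{(B\bv'')_p}\,w_p^{-(C\bv'')_p}.
\end{equation}
Put $\bkappa=\bw+(B^T-B)\bv''$, and consider the substitution
\begin{equation}\label{eq:sigma}
\sigma:\quad
\begin{aligned}
w_p&\mapsto w_p,&\qquad u_p&\mapsto c_p^{-1}u_p&&\quad(p\in S'),\\
w_q&\mapsto t^2w_q,&\qquad u_q&\mapsto t^{\kappa_q}u_q&&\quad(q\in S'').
\end{aligned}
\end{equation}
It is invertible over $\kk(t)$, so it defines an automorphism of $K(t)$. Restricting to $K$ and expanding at $t=0$, we get a homomorphism of fields $\sigma:K\to K((t))$.

\begin{Lemma}\label{lem:key}
Let $\Gamma\subseteq S$ and $\bn=|\Gamma\cap S''|$.
\begin{enumerate}[(a)]
\item The series $\sigma(\theta^+_\Gamma)$ and $\sigma(\theta^-_\Gamma)$ both have order $d(\bn)$ in $t$.
\item If $\Gamma\subseteq S'$, then $\sigma(\theta^\pm_\Gamma)\in\theta'^{\,\pm}_\Gamma+t^2K[[t]]$.
\end{enumerate}
\end{Lemma}

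\begin{proof}
(a) The order of $\sigma(\zeta(p,q))$ is $2B_{pq}$ if $p$ and $q$ both lie in $S''$, and is zero otherwise. Hence \eqref{eq:theta} gives
\begin{align*}
\ord\sigma(\theta^+_\Gamma)&=2\,\bn\cdot B(\bv''-\bn)+\bn\cdot\bkappa,\\
\ord\sigma(\theta^-_\Gamma)&=2\,\bn\cdot B^T(\bv''-\bn)+2\,\bn\cdot\bw-\bn\cdot\bkappa .
\end{align*}
By the choice of $\bkappa$, both equal $\bn\cdot\big(\bw+(B+B^T)\bv''\big)-\bn\cdot(B+B^T)\bn$, which is $d(\bn)$.

(b) Since $\bw-\bw'=C\bv''$, formulas \eqref{eq:theta} and \eqref{eq:cc} give
\[
\theta^+_\Gamma=\theta'^{\,+}_\Gamma\prod_{p\in\Gamma}\zeta(p,S''),
\qquad
\theta^-_\Gamma=\theta'^{\,-}_\Gamma\prod_{p\in\Gamma}\frac{\zeta(S'',p)}{c_p\,\bar c_p}.
\]
Now $\sigma$ multiplies $\theta'^{\,\pm}_\Gamma$ by $\prod_{p\in\Gamma}c_p^{\mp1}$, and it fixes $c_p$ and $\bar c_p$. It sends $\zeta(p,S'')$ and $\zeta(S'',p)$ to power series in $t^2$ with constant terms $c_p$ and $\bar c_p$. So the extra factors cancel modulo $t^2$.
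\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\ell=2$ if the good condition holds, and $\ell=1$ otherwise. Apply $\sigma$ to the sum defining $\M^\pm_\bm(f)$. Each $\sigma(f|_\Gamma)$ is a polynomial in $t^2$. If $\Gamma\not\subseteq S'$, the summand therefore lies in $t^\ell K[[t]]$, by Lemma \ref{lem:key}(a). If $\Gamma\subseteq S'$, which can happen only when $\bm\leq\bv'$, it lies in $\tilde f|_\Gamma\,\theta'^{\,\pm}_\Gamma+t^2K[[t]]$, by Lemma \ref{lem:key}(b). So $\sigma(\M^\pm_\bm(f))$ is congruent modulo $t^\ell K[[t]]$ to the right side of \eqref{eq:rho}. As the FMOs generate $\cA$,
\begin{equation}\label{eq:image}
\sigma(\cA)\subseteq\cA'+t^\ell K[[t]] .
\end{equation}
Thus $\rho(\phi)=\sigma(\phi)|_{t=0}$ is a homomorphism $\cA\to\cA'$ satisfying \eqref{eq:rho}. It is unique because the FMOs generate $\cA$. It is surjective because its image contains every FMO of $\cA'$.
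\end{proof}

By uniqueness, this is the embedding constructed in \cite{MW1}.

\begin{eg}
Take the $A_1$ quiver with $\sv=2$, $\sv'=1$ and $\sw\geq2$. The substitution is $w_2\mapsto t^2w_2$, $u_1\mapsto w_1u_1$, $u_2\mapsto t^{\sw}u_2$, and
\[
\sigma\big(\M^+_1(1)\big)=\frac{w_1u_1-t^{\sw}u_2}{w_1-t^2w_2},
\qquad
\sigma\big(\M^-_1(1)\big)=\frac{t^{\sw}w_2^{\sw}u_2^{-1}-w_1^{\sw-1}u_1^{-1}}{w_1-t^2w_2}.
\]
At $t=0$ these become $u_1$ and $-w_1^{\sw-2}u_1^{-1}$, the corresponding FMOs for $\sv'=1$ and $\sw'=\sw-2$.
\end{eg}

\subsection{Poisson structure}

\begin{Theorem}\label{thm:poisson}
Suppose that $\lambda'$ satisfies the good condition for $\lambda$. Then $\rho$ is a Poisson homomorphism. If $\kk=\CC$, the smooth locus of $\oW^{\lambda'}_\mu$ is a symplectic leaf of $\oW^\lambda_\mu$.
\end{Theorem}

\begin{proof}
Split the sum \eqref{eq:bracket} as $\{\,,\}'+\{\,,\}''$, according to $S=S'\sqcup S''$, and extend both parts to $K((t))$ coefficientwise. For $\phi,\psi\in K$ we have
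\begin{equation}\label{eq:chain}
\sigma\{\phi,\psi\}=\{\sigma\phi,\sigma\psi\}'+t^{-2}\{\sigma\phi,\sigma\psi\}'' .
\end{equation}
Indeed, both sides are skew-symmetric and are derivations along $\sigma$ in each argument, so it suffices to compare them on the variables. For $(\phi,\psi)=(u_p,w_p)$ both sides are $\sigma(u_p)$. For variables with different indices both sides vanish.

Now let $\phi,\psi\in\cA$. By \eqref{eq:image}, $\sigma\phi$ and $\sigma\psi$ lie in $K'+t^2K[[t]]$. The derivatives occurring in $\{\,,\}''$ kill $K'$, so $\{\sigma\phi,\sigma\psi\}''\in t^4K[[t]]$. Setting $t=0$ in \eqref{eq:chain} gives $\rho\{\phi,\psi\}=\{\rho\phi,\rho\psi\}'$.

Over $\CC$, a closed Poisson subvariety is a union of leaves. The smooth locus of $\oW^{\lambda'}_\mu$ is connected, and it is symplectic by \cite[Proposition 6.15]{BFN1}, so it is a leaf.
\end{proof}

\section{Affine Grassmannian slices in finite type}\label{sec:finite}

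In this section the quiver is of ADE type, so $\rho$ is defined for every $\lambda'$ by Remark \ref{rem:automatic}. Let $G$ be the corresponding split simply-connected group, with a pinning, maximal torus $T$, and opposite maximal unipotent subgroups $U=U^+$ and $U^-$. The Chevalley anti-involution $\iota$ fixes $T$ and exchanges the simple root subgroups of $U^+$ and $U^-$. Let $\chi_i:U\to\mathbb G_a$ be the homomorphism given by the $i$-th simple root coordinate. Let $V_i$ be the Weyl module of lowest weight $-\Lambda_i$, with lowest weight vector $\eta_i$. Then $\chi_i(x)$ is the coefficient in $x\eta_i$ of the vector of weight $-\Lambda_i+\alpha_i$ chosen by the pinning.

\subsection{The loop group description}
For a group $H$, let $H_1[[z^{-1}]]$ be the kernel of $H[[z^{-1}]]\to H$. The loop group slice is
\[
\cW_\mu\cap\overline{G[z]z^\lambda G[z]},\qquad\text{where}\quad
\cW_\mu=U^+_1[[z^{-1}]]\,T_1[[z^{-1}]]\,z^\mu\,U^-_1[[z^{-1}]].
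\]
It is stable under $\iota$, and it contains the slice for $\lambda'$. This inclusion is the embedding \eqref{eq:embedding}.

Write a point of the slice as $g=x^+az^\mu\,\iota(x^-)$, with $x^\pm\in U_1[[z^{-1}]]$ and $a\in T_1[[z^{-1}]]$, and put $Q_i=z^{\sv_i}\Lambda_i(a)^{-1}$. The element $g$, multiplied by $z^{\langle\lambda,\Lambda_i\rangle}$, acts on $V_i$ by a matrix of polynomials in $z$, and so does $\iota(g)$. Applying these matrices to $\eta_i$ shows that
\begin{equation}\label{eq:poles}
Q_i\,x^\pm\eta_i\in V_i[z].
\end{equation}

We use the identification of the two kinds of slices in the normalization of \cite{MW1}, which differs from that of \cite{BFN2} by a diagram automorphism and signs. We abbreviate $\theta^\pm_{\{p\}}$ to $\theta^\pm_p$.

\begin{Theorem}[{\cite[Theorem 3.10 and Appendix B]{BFN2}}]\label{thm:bfn}
The coordinate ring of the loop group slice is isomorphic to $\cA$, in such a way that
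\[
Q_i=\prod_{p\in S_i}(z-w_p),\qquad \chi_i(x^+)=\sum_{p\in S_i}\frac{\theta^+_p}{z-w_p}.
\]
\end{Theorem}

The analogous formula for $x^-$ follows from a special case of the minor identity of \cite[Theorem 1.17]{FZ}, as in \cite[\S2.6]{MW1}. Explicitly, the diagonal entry of $z^{\langle\lambda,\Lambda_i\rangle}g$ at the weight $-\Lambda_i+\alpha_i$ of $V_i$ is
\[
Q_i\Big(\chi_i(x^+)\chi_i(x^-)+\alpha_i(az^\mu)\Big),\qquad\text{where}\quad
\alpha_i(az^\mu)=z^{\sw_i}\prod_jQ_j^{-C_{ij}}.
\]
This entry is a polynomial, so the double poles of the two summands cancel at $z=w_p$ for $p\in S_i$. Therefore the residues of $\chi_i(x^+)$ and $\chi_i(x^-)$ at $w_p$ have product $-w_p^{\sw_p}\prod_{q\neq p}(w_p-w_q)^{-C_{pq}}$. By \eqref{eq:zeta} and \eqref{eq:theta}, this is $\theta^+_p\theta^-_p$. In view of \eqref{eq:poles}, we obtain for both signs
\begin{equation}\label{eq:residues}
\chi_i(x^\pm)=\sum_{p\in S_i}\frac{\theta^\pm_p}{z-w_p}.
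\end{equation}

\subsection{Residues as coordinates}
Let $L=\kk(w_p:p\in S)$ and $Q_i=\prod_{p\in S_i}(z-w_p)\in L[z]$. Let $Z$ be the closed $L$-subscheme of $U_1[[z^{-1}]]$ defined by the conditions $Q_i\,x\eta_i\in V_i[z]$ for $i\in I$. On $Z$ we can write
\[
\chi_i(x)=\sum_{p\in S_i}\frac{b_p}{z-w_p},\qquad b_p\in L[Z].
\]
The next lemma is a form of the known coordinates on zastava spaces \cite{FKMM,BDF}. We include a proof.

\begin{Lemma}\label{lem:residues}
The functions $b_p$ generate the $L$-algebra $L[Z]$.
\end{Lemma}

\begin{proof}
Conjugation by $T$ preserves $Z$. Grading by height of roots makes $L[Z]$ nonnegatively graded, with $L$ in degree zero and the $b_p$ in degree one. By the graded Nakayama lemma, it suffices to show that for any $L$-algebra $R$, a point $x\in Z(R)$ with all $b_p=0$ is the identity.

Such a point lies in $\ker\chi_i$ for each $i$. The group $\ker\chi_i$ is the big cell of a partial flag variety, whose Pl\"ucker embedding \cite[II.8.5]{Ja} restricts to the closed embedding
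\[
\ker\chi_i\hookrightarrow\bigoplus_{j\neq i}V_j,\qquad y\mapsto(y\eta_j)_{j\neq i}.
\]
So each coordinate of $x$ becomes a polynomial in $z$ after multiplication by a power of $\prod_{j\neq i}Q_j$. As $i$ varies, these products generate the unit ideal of $L[z]$. Hence $x\in U(R[z])$. Since $x$ is the identity at $z=\infty$, we get $x=1$.
\end{proof}

\subsection{Compatibility of FMOs with inclusions of slices}

\begin{Theorem}\label{thm:finite}
Restriction of functions along the inclusion of loop group slices \eqref{eq:embedding} is the map $\rho$. In particular, it acts on FMOs by \eqref{eq:rho}.
\end{Theorem}

\begin{proof}
Let $(x^\pm,a)$ and $(x'^{\,\pm},a')$ be the factors of the universal points of the two slices, with coordinates in $\cA$ and $\cA'$. We must show that $\rho$ carries the first to the second. Since $\rho(Q_i)=z^{\sv_i''}Q_i'$, we have $\rho(a)=a'$.

Fix a sign, and drop it from the notation for $x$, $x'$, $\theta_p$ and $\theta'_p$. Let $h$ be a regular function on $U_1[[z^{-1}]]$, defined over $\kk$. By Lemma \ref{lem:residues}, $h|_Z=H(b)$ for a polynomial $H$ over $L$. Let $H_0$ be obtained from $H$ by setting $b_q=0$ for $q\in S''$. Both $x$ and $x'$ are $K$-points of $Z$, by \eqref{eq:poles} and because $Q'_i$ divides $Q_i$. Their residues are given by \eqref{eq:residues}, so
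\[
h(x)=H(\theta),\qquad h(x')=H_0(\theta').
\]
Put $L'=\kk(w_p:p\in S')$. The element $h(x')\in\cA'$ is a Laurent polynomial in the $u_p$ over $L'$, and $\theta'_p$ is a nonzero $L'$-multiple of $u_p^{\pm1}$. Comparing coefficients shows that $H_0$ has coefficients in $L'$, which $\sigma$ fixes.

Now expand $H(\theta)$ in monomials in the variables $u$. The terms that involve no $u_q$ with $q\in S''$ add up to $H_0(\theta)$. The map $\sigma$ sends each term to an $L((t))$-multiple of the same monomial, and the constant term $\rho(h(x))\in\cA'$ involves no $u_q$ with $q\in S''$. So only $H_0(\theta)$ contributes to it. By Lemma \ref{lem:key}(b),
\[
\rho(h(x))=H_0(\sigma\theta)\big|_{t=0}=H_0(\theta')=h(x').\qedhere
\]
\end{proof}

\end{document}
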